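\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{equation}}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\KO{\widetilde{KO}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}

\begin{document}
\title[Gap thresholds for eigenbundles]
{Sharp gap thresholds for eigenbundles of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of closed Riemannian manifolds on which
$\lambda_{k+1}>r\lambda_k,$ the first $k$ non-constant Laplace eigenfunctions
span a vector bundle over the parameter space. We find the values of $r$ at
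which the gap starts to restrict this bundle. If $r<4,$ every reduced real
K-class of a finite complex is represented by such a bundle, for a family of
metrics on any given closed connected manifold of dimension at least three. If
$r\ge4,$ the rational Pontryagin classes vanish, for all $k$ and all fibres.
When the rank $k$ is fixed the threshold is $2k/(k-1),$ and in rank two the
bundles which occur are determined for every $r.$ The existence proof rests on
the contractibility of the group of measure preserving transformations and on a
deformation, with gap ratio at least $4,$ which undoes a cyclic permutation of
three wells.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Consider a bundle of closed connected Riemannian manifolds
\begin{equation}
Z\longrightarrow X\longrightarrow B
\label{family}\end{equation}
over a connected finite CW complex. The metric on the fibre $Z_b$ is to vary
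continuously in the $C^\infty$ topology. List the eigenvalues of the fibre
Laplacians, with multiplicity, as $0=\lambda_0<\lambda_1\le\cdots.$ If, for some
$r\ge1,$
\begin{equation}
\lambda_{k+1}(b)>r\lambda_k(b)\quad\text{for all }b\in B,
\label{gap}\end{equation}
then the eigenfunctions belonging to $\lambda_1,\dots,\lambda_k$ span a real
vector bundle $E_k$ over $B.$ We ask how large $r$ must be before \eqref{gap}
restricts the topology of $E_k.$

In K-theory the answer is $4$ (Theorem~\ref{stable}). For $r<4$ each element of
$\KO(B)$ is the stable class of such an eigenbundle, and the family can be made
up of metrics on any one closed connected manifold of dimension at least three.
For $r\ge4,$ whatever the fibre, the Pontryagin classes satisfy
\begin{equation}
2^{k+1-2i}(4^i-1)\,p_i(E_k)=0,\qquad 2\le2i\le k,
\label{torsion}\end{equation}
so only classes of finite order remain. In particular, any family for which
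$E_k$ has a non-zero rational Pontryagin class has a member with
$\lambda_{k+1}\le4\lambda_k,$ and for no such stable class can the constant be
lowered. If the rank $k\ge2$ is fixed, the threshold is instead
\begin{equation}
r_k=\frac{2k}{k-1}.
\label{rk}\end{equation}
Below it every bundle of rank $k$ occurs, while from it onwards an Euler class
must vanish (Theorem~\ref{fixed}). For $k=2$ this determines the eigenbundles
completely, for every $r.$

For a single manifold there is no inequality of this kind. Universal bounds on
ratios of consecutive eigenvalues hold for the Dirichlet problem on Euclidean
domains \cite{PPW} and for homogeneous spaces \cite{CY}. However Colin de
Verdi\`ere \cite{CdV1,CdV2} showed that, on a closed manifold of dimension at
least three, any finite initial part of the positive spectrum can be prescribed.
His method belongs to Arnold's programme \cite{Ar1} of comparing a family of
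Laplacians with the family of all symmetric matrices. The local side of this
comparison is now well understood: Greilhuber and Kepplinger \cite{GK} proved
that Arnold's transversality hypothesis holds off a set of metrics of infinite
codimension. The global invariants of a family of matrices are its eigenbundles
\cite{Ar2}, and for matrices these are unrelated to the size of the gaps, since
eigenvalues can be moved without moving eigenspaces. Our results locate the point
at which Laplacians cease to behave in this way.

Some restriction is to be expected when $r$ is very large. The low eigenfunctions
then come close to combinations of $k+1$ functions with disjoint supports, one
for each `well'. This is the subject of the work of Davies on metastability
\cite{Da} and of the higher Cheeger inequalities of Lee, Oveis Gharan and
Trevisan \cite{LOT} and Miclo \cite{Mi}. In the limiting case of an exactly
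degenerate ground space with a non-negative basis, symmetries act by
permutations, a fact exploited by Smith, Golan and Ringel \cite{SGR}. Topological
upper bounds for gaps are also known for Dirac operators \cite{VW} and for Chern
insulators \cite{OF}; these involve the scale of the underlying geometry, whereas
\eqref{gap} does not. We have not found the threshold problem stated in print in
the present form, nor any earlier sharp constant for it. One point is left open.
The bundles associated to finite coverings occur for every $r,$ and for $k\ge3$
we do not decide which other classes of finite order occur when $r\ge4.$

The number $4$ enters the two halves of the proof in different ways. For the
obstruction, it is the square of the Lipschitz constant of
\begin{equation}
\bbC\ni z\longmapsto z^2/|z|.
\label{square}\end{equation}
For existence, it is the ratio $\lambda_3/\lambda_2$ on a circle. Circles alone
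give only plane bundles and their direct images under finite coverings, and so
give nothing over $S^4,$ for instance. But three wells can be joined into a circle
without the ratio falling below $4,$ and a cyclic permutation of the wells can
then be undone by turning the circle. Families with $r<4$ therefore extend over
Quillen's plus construction, and the splitting theorem of Segal and Becker
supplies every K-class. The role of the $3$-cycle here is the familiar one from
the theory of stabilization, as in \cite{Vo}.

The obstruction \eqref{torsion} is proved in Section~1. In Section~2 metrics are
replaced by Markov kernels on a fixed probability space, where the
contractibility of the automorphism group turns symmetric kernels into families.
The $3$-cycle is treated in Section~3 and the stable theorem is proved in
Section~4. Section~5 deals with fixed rank. The passage from weighted graphs to
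metrics, a version with parameters of Colin de Verdi\`ere's construction, is
carried out in the Appendix.

\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Obstruction to a large gap}

Let $\mu$ be the Riemannian measure of $Z_b,$ normalized to have mass one, and
set $q(u)=\int|du|^2d\mu.$ For vector-valued functions, $q$ and the squared $L^2$
norm are summed over components. Given a family satisfying \eqref{gap}, put
$W=\bbR\oplus E_k,$ the first summand being the constant functions, and let $\Pi$
be the orthogonal projection onto $W.$

\begin{lemma}\label{test} Let $F:\bbR^a\longrightarrow\bbR^c$ have Lipschitz
constant $L$ and satisfy $|F(x)|^2=\theta|x|^2.$ If $0\ne u\in W_b\otimes\bbR^a$
and $\Pi(F\circ u)=0,$ then $\theta\lambda_{k+1}(b)\le L^2\lambda_k(b).$
\end{lemma}

\begin{proof} By the variational principle and the chain rule,
\[
\theta\lambda_{k+1}\|u\|^2=\lambda_{k+1}\|F\circ u\|^2\le q(F\circ u)
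\le L^2q(u)\le L^2\lambda_k\|u\|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{obstruction} If a family \eqref{family} satisfies
\eqref{gap} with $r=4,$ then
\begin{equation}
2^{k+1-j}(2^j-1)\,c_j(E_k\otimes\bbC)=0\quad\text{in }H^{2j}(B;\bbZ),\quad
1\le j\le k.
\label{chern}\end{equation}
Hence \eqref{torsion} holds and the class of $E_k$ in $\KO(B)$ has finite order.
\end{proposition}

\begin{proof} The map $F$ in \eqref{square}, with $F(0)=0,$ is
$\rho e^{i\vartheta}\mapsto\rho e^{2i\vartheta}.$ It preserves the modulus and
has Lipschitz constant $2.$ By Lemma~\ref{test},
\[
s(u)=\Pi(F\circ u)\ne0\quad\text{for }0\ne u\in W_b\otimes\bbC.
\]
The map $s$ is continuous in $(b,u),$ and $s(tu)=t^2s(u)$ if $|t|=1.$

Put $N=k+1.$ Let $\ell$ be the tautological line bundle over the projective
bundle of $W\otimes\bbC,$ let $h=-c_1(\ell),$ and write
$c_j=c_j(W\otimes\bbC)=c_j(E_k\otimes\bbC).$ The inclusion is a nowhere vanishing
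section of $\Hom(\ell,W\otimes\bbC).$ The rule $u\otimes u\mapsto s(u),$ for unit
vectors $u\in\ell,$ defines a nowhere vanishing section of
$\Hom(\ell^{\otimes2},W\otimes\bbC).$ Both top Chern classes are therefore zero:
\[
\sum_{j=0}^Nc_jh^{N-j}=0,\qquad\sum_{j=0}^Nc_j(2h)^{N-j}=0.
\]
Subtracting the second identity from $2^N$ times the first leaves
\[
\sum_{j=1}^N2^{N-j}(2^j-1)c_jh^{N-j}=0.
\]
By the Leray--Hirsch theorem $1,h,\dots,h^{N-1}$ is a basis over $H^*(B;\bbZ),$
which gives \eqref{chern}. Since $p_i=(-1)^ic_{2i},$ this includes
\eqref{torsion}. The last statement follows because the Pontryagin character is
injective on $\KO(B)\otimes\mathbb Q.$
\end{proof}

\begin{remark} The argument is unchanged if $\mu$ is any smooth positive density,
or if $q$ is the Dirichlet form of a connected weighted finite graph. Division by
the positive ground state reduces a Schr\"odinger operator $\Delta+V$ to the first
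case. It reduces an irreducible real symmetric matrix with non-positive
off-diagonal entries to the second. So in a family of such operators, with
eigenvalues $e_0<e_1\le\cdots$ and $e_k<e_{k+1},$ a non-zero rational Pontryagin
class of the low eigenbundle forces $e_{k+1}-e_0\le4(e_k-e_0)$ somewhere.
\end{remark}

\section{Markov kernels}

Let $\Omega$ be the unit interval with Lebesgue measure, or any probability space
isomorphic to it. Consider the convex set
\[
\cK=\Big\{K\in L^2(\Omega\times\Omega);\ K(x,y)=K(y,x)\ge0,\
\int K(x,y)\,dy=1\Big\}
\]
with the $L^2$ topology. Each $K\in\cK$ is a self-adjoint Hilbert--Schmidt
contraction of $L^2(\Omega).$ The min-max values
$0=\mu_0\le\mu_1\le\dots\le1$ of $\Id-K$ are Lipschitz functions of $K,$ so
\begin{equation}
\cK_{k,r}=\{K\in\cK;\ \mu_{k+1}>r\mu_k\},\qquad k\ge1,\ r\ge1,
\end{equation}
is open in $\cK.$ On this set $\mu_0,\dots,\mu_k$ are isolated eigenvalues. Their
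eigenfunctions span a vector bundle $W$ of rank $k+1$ which contains the
constants, and we write $W=\bbR\oplus E.$

\begin{proposition}\label{realize} Let $M$ be a closed connected manifold of
dimension at least three and let $f:B\longrightarrow\cK_{k,r}$ be continuous.
There is a continuous family of metrics on $M,$ parametrized by $B,$ which
satisfies \eqref{gap} and has $E_k\cong f^*E.$
\end{proposition}

\begin{proof} Let $P_N$ be the projection onto the functions which are constant on
each of $N\ge k+2$ equal subintervals of $\Omega.$ The kernels
\[
K'_b=(1-\eta)P_Nf(b)P_N+\eta
\]
lie in $\cK.$ Since $B$ is compact, they converge to $f(b)$ uniformly as
$N\to\infty$ and $\eta\downarrow0.$ Fix $N$ and $\eta>0$ so that all the segments
from $f(b)$ to $K'_b$ lie in $\cK_{k,r}.$ Then $f$ and $K'$ are homotopic and
induce isomorphic bundles.

The operator $\Id-K'_b$ is the identity on the null space of $P_N.$ On the range,
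identified with $\bbR^N,$ it is the operator of the form
\begin{equation}
Q_b(x)=\sum_{i<j}c_{ij}(b)(x_i-x_j)^2,\qquad c_{ij}(b)>0,
\label{graph}\end{equation}
where $Nc_{ij}(b)$ is the value of $K'_b$ on the $(i,j)$ square. The first $k+1$
eigenvalues and eigenvectors of $Q_b$ are therefore those of $\Id-K'_b,$ and the
next eigenvalue is at least $\mu_{k+1}(K'_b).$ Now apply Lemma~\ref{graphs} in the
Appendix.
\end{proof}

Let $\cA$ be the group of measure preserving automorphisms of $\Omega,$ modulo
null sets, with the strong operator topology of its action on $L^2(\Omega).$ It
acts continuously on $\cK_{k,r},$ by conjugation, and on the bundles $W$ and $E.$
By a theorem of Keane \cite{Ke}, $\cA$ is contractible.

Suppose $\sigma\in\cA$ fixes $K\in\cK_{k,r}$ and choose a path $s$ in $\cA$ from
$1$ to $\sigma.$ Then $t\mapsto s(t)K$ is a loop in $\cK_{k,r}$ whose homotopy
class does not depend on $s.$ If this loop is null-homotopic we say that $\sigma$
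is \emph{inessential} for $K.$

\begin{lemma}\label{inessential} The inessential elements form a normal subgroup
of the stabilizer of $K,$ and this subgroup contains the path component of the
identity. If $\sigma$ fixes every point of a path in $\cK_{k,r}$ and is
inessential for one of them, then it is inessential for all of them.
\end{lemma}

\begin{proof} If $s$ and $s'$ lead to $\sigma$ and $\sigma',$ then $ss'$ leads to
$\sigma\sigma'.$ The map $(t,t')\mapsto s(t)s'(t')K$ shows that the loop of
$\sigma\sigma'$ is homotopic to the loop of $\sigma'$ followed by that of
$\sigma.$ So the inessential elements are the kernel of an anti-homomorphism into
$\pi_1(\cK_{k,r},K).$ A path $s$ within the stabilizer gives a constant loop.
Finally, if $K_c$ is a path fixed by $\sigma,$ then $s(t)K_c$ is a free homotopy
of loops.
\end{proof}

\begin{lemma}\label{section} Let a compact Lie group $G$ act on $\Omega$ through
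a continuous homomorphism to $\cA,$ fixing $K\in\cK_{k,r}.$ Let $P$ be a principal
$G$-bundle over a CW complex $Y$ and let $p_0\in P.$ There is a map
$f:Y\longrightarrow\cK_{k,r}$ with
\[
f^*W\cong P\times_GW(K),\qquad f^*E\cong P\times_GE(K).
\]
If a loop in $Y$ lifts to a path from $p_0$ to $p_0\sigma,$ with $\sigma$
inessential for $K,$ then its image under $f$ is null-homotopic.
\end{lemma}

\begin{proof} The associated bundle with fibre $\cA$ has a section, since its
fibre is contractible. That is, there is a map $s:P\longrightarrow\cA$ with
$s(pg)=s(p)g.$ After a left translation we may suppose that $s(p_0)=1.$ Set
$f([p])=s(p)K.$ The bundle isomorphisms are $[p,w]\mapsto s(p)w.$ The last
statement holds because $s$ takes a path from $p_0$ to $p_0\sigma$ to a path from
$1$ to $\sigma.$
\end{proof}

\begin{corollary}\label{covering} Let $\widetilde B\longrightarrow B$ be a
covering of degree $k+1$ and let $V$ be the bundle of functions with sum zero on
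its fibres. For every $r,$ and every $M$ as in Proposition~\ref{realize}, $V$ is
the eigenbundle of a family of metrics on $M$ satisfying \eqref{gap}.
\end{corollary}

\begin{proof} The kernel of $P_{k+1}$ has $\mu_k=0$ and $\mu_{k+1}=1.$ It is fixed
by the symmetric group $\Sigma_{k+1}$ permuting the subintervals. Apply
Lemma~\ref{section} and Proposition~\ref{realize}.
\end{proof}

\section{The three-cycle}

Cut the circle $\bbR/3\bbZ$ at the integers into three unit arcs. For
$0\le c<\infty$ let $L_c$ be the operator associated to the form
\begin{equation}
q_c(u)=\int|u'|^2\,dx+c\sum_{j\in\bbZ/3}|u(j+)-u(j-)|^2
\label{qc}\end{equation}
on the functions which are in $H^1$ on each arc. Let $L_\infty$ be the Laplacian
of the circle. At the other extreme, $L_0$ is the Neumann Laplacian of three
disjoint intervals. These are the $\delta'$ interactions of \cite{AGHH}.

\begin{lemma}\label{band} For all $c\in[0,\infty]$ the eigenvalues of $L_c$
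satisfy
\[
\lambda_3\ge4\lambda_2,\qquad\pi^2\le\lambda_3\le(4\pi/3)^2.
\]
\end{lemma}

\begin{proof} The forms increase with $c,$ so the bounds on $\lambda_3$ follow
from the cases $c=0$ and $c=\infty.$ If $c=0$ then $\lambda_2=0.$ Suppose
therefore that $c>0$ and put $\gamma=1/(2c)\ge0.$ The eigenvalue $0$ is simple. An
eigenfunction with eigenvalue $s^2>0$ solves $-u''=s^2u$ on each arc, and at each
cut $u'$ is continuous while $u$ jumps by $2\gamma u'.$ The transfer matrix over
one arc and one cut is
\[
T=\begin{pmatrix}1&2\gamma\\0&1\end{pmatrix}
\begin{pmatrix}\cos s&s^{-1}\sin s\\-s\sin s&\cos s\end{pmatrix},\qquad
D(s)=\tfrac12\operatorname{tr}T=\cos s-\gamma s\sin s.
\]
Thus $s^2$ is an eigenvalue exactly when $T^3$ has a fixed vector, that is when
$D(s)=1$ or $D(s)=-\frac12.$ In the second case the multiplicity is two.

On $(0,\pi)$ we have $D<1$ and
\[
D(s)+\tfrac12=s\sin s\,(\Gamma(s)-\gamma),\qquad
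\Gamma(s)=\frac{\cos s+\frac12}{s\sin s}.
\]
The function $\Gamma$ decreases strictly from $+\infty$ to $0$ on $(0,2\pi/3]$ and
is negative on $(2\pi/3,\pi).$ So there is a unique $s_1\in(0,2\pi/3]$ with
$\Gamma(s_1)=\gamma,$ and $D>-\frac12$ on $(0,s_1)$ while $D<-\frac12$ on
$(s_1,\pi].$ In particular $\lambda_1=\lambda_2=s_1^2.$

It remains to show that $D<-\frac12$ on $(s_1,2s_1),$ and we may assume that
$2s_1>\pi.$ Using $\gamma s_1\sin s_1=\cos s_1+\frac12$ we find
\[
D(2s_1)+\tfrac12=2\cos^2s_1-\tfrac12-4\cos s_1\big(\cos s_1+\tfrac12\big)
=-2\big(\cos s_1+\tfrac12\big)^2\le0.
\]
On $[\pi,4\pi/3]$ the function $D(s)=\cos s+\gamma s|\sin s|$ is strictly
increasing. Hence $D<-\frac12$ on $[\pi,2s_1).$
\end{proof}

Let $G_m=O(2)\wr\Sigma_m.$ Let $\rho$ be the sum of the standard representation of
$O(2)$ and a trivial line, and let $\rho_m$ be the representation of $G_m$ on
$\rho^{\oplus m}$ in which $\Sigma_m$ permutes the summands.

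\begin{proposition}\label{cycle} Let $1\le r<4,$ $m\ge2$ and $k=3m-1.$ There are
an action of $G_m$ on $\Omega$ and an invariant kernel $K\in\cK_{k,r}$ such that
$W(K)\cong\rho_m$ and every element of the alternating group $A_m\subset G_m$ is
inessential for $K.$
\end{proposition}

\begin{proof} Take for $\Omega$ the disjoint union of $m$ copies of $\bbR/3\bbZ,$
with normalized measure and the natural action of $G_m.$ Let $L_c$ act on each
copy and set
\[
K_c=(\Id+\epsilon L_c)^{-1},\qquad c\in[0,\infty].
\]
These operators are Hilbert--Schmidt and fix the constants. They preserve
positivity, since $q_c(|u|)\le q_c(u).$ So $K_c\in\cK.$ Let $J$ be the surjection
from the form domain of $L_0$ to $\bbR^{3m}$ which records the jumps at the cuts.
Then $JK_0J^*$ is a positive definite matrix and
\[
K_c=K_0-K_0J^*\big((\epsilon c)^{-1}+JK_0J^*\big)^{-1}JK_0,\qquad0<c\le\infty.
\]
This shows that $c\mapsto K_c$ is a continuous path in $\cK$ on $[0,\infty].$

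In terms of the eigenvalues on one circle,
\[
\mu_k(K_c)=\frac{\epsilon\lambda_2}{1+\epsilon\lambda_2},\qquad
\mu_{k+1}(K_c)=\frac{\epsilon\lambda_3}{1+\epsilon\lambda_3}.
\]
By Lemma~\ref{band} the whole path lies in $\cK_{k,r}$ provided
$r(1+\epsilon(4\pi/3)^2)<4.$ Fix such an $\epsilon$ and put $K=K_\infty.$ This is
$G_m$-invariant, and $W(K)$ is spanned by the functions $1,$ $\cos(2\pi x/3),$
$\sin(2\pi x/3)$ on the separate circles. So $W(K)\cong\rho_m.$

We now use Lemma~\ref{inessential}. Let $\tau$ be the rotation of the first circle
through one arc. It lies in the identity component of $G_m,$ so it is inessential
for $K_\infty.$ It fixes every $K_c,$ so it is inessential for $K_0.$ The
stabilizer of $K_0$ contains the group $\Sigma_{3m}$ which permutes all the arcs
by translations, and in this group $\tau$ is a $3$-cycle. By normality, every
element of $A_{3m}$ is inessential for $K_0.$ An even permutation of the circles
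belongs to $A_{3m}$ and fixes every $K_c.$ It is therefore inessential for
$K_\infty.$
\end{proof}

\section{Stable threshold}

We need two results from homotopy theory. Write $Q=\Omega^\infty\Sigma^\infty,$
let $Q_0$ denote the component of the base point, and let
$G_\infty=\bigcup_mG_m.$

The first is the Barratt--Priddy--Quillen theorem \cite{BP,Se2}, combined with the
group completion theorem \cite{MS,RW}. The group completion of $\coprod_mBG_m$ is
$Q(BO(2)_+),$ and
\begin{equation}
BG_\infty^+\simeq Q_0(BO(2)_+).
\label{bpq}\end{equation}
Here the plus construction kills the commutator subgroup of
$\pi_1BG_\infty=(\bbZ/2)\wr\Sigma_\infty.$ The representations $\rho_m$ are
compatible with direct sums, so on group completions they induce the infinite loop
map $Q(BO(2)_+)\longrightarrow\bbZ\times BO$ which extends $\rho.$ Through
\eqref{bpq} this gives a map
\[
\varphi:BG_\infty^+\longrightarrow BO
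\]
whose restriction to $BG_m$ classifies $\rho_m-3m.$

The second is the real case of the splitting theorem of Segal \cite{Se1} and
Becker \cite{Be}. The infinite loop map $Q(BO(2))\longrightarrow BO$ which extends
the reduced class of the universal plane bundle induces a surjection
$[B,Q(BO(2))]\longrightarrow\KO(B)$ for every connected finite complex $B.$ This
reduced class is $\rho-3.$ So the map is the restriction of $\varphi$ to the
first factor of $Q_0(BO(2)_+)\simeq Q(BO(2))\times Q_0S^0,$ and it follows that
\begin{equation}
\varphi_*:[B,BG_\infty^+]\longrightarrow\KO(B)\quad\text{is surjective.}
\label{onto}\end{equation}

\begin{theorem}\label{stable} Let $B$ be a connected finite CW complex and $M$ a
closed connected manifold of dimension at least three.
\begin{enumerate}
\item If $1\le r<4,$ then for each $\xi\in\KO(B)$ there are an integer $k$ and a
family of metrics on $M,$ parametrized by $B,$ which satisfies \eqref{gap} and has
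$[E_k]-k=\xi.$
\item If $r\ge4,$ then for any $k$ and any family \eqref{family} satisfying
\eqref{gap}, the class $[E_k]-k$ has finite order and \eqref{torsion} holds.
\end{enumerate}
\end{theorem}

\begin{proof} The second part is Proposition~\ref{obstruction}. For the first,
choose CW models with $BA_5\subset BG_5\subset BG_6\subset\cdots$ and union
$BG_\infty.$ Set
\[
Y_m=BG_m\cup_{BA_5}BA_5^+,\qquad5\le m\le\infty.
\]
The inclusion of $BG_m$ in $Y_m$ is a push-out of an acyclic cofibration, so it is
acyclic \cite{HH}. On fundamental groups it kills the normal closure of $A_5$ in
$(\bbZ/2)\wr\Sigma_m.$ This normal closure consists of the even permutations
combined with even numbers of sign changes, which is the commutator subgroup. Thus
$Y_\infty$ is a model for $BG_\infty^+.$

By \eqref{onto} there is a map $\beta:B\longrightarrow Y_\infty$ such that
$\varphi\circ\beta$ represents $\xi.$ Since $B$ is compact, $\beta$ takes values
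in $Y_m$ for some finite $m.$ Put $k=3m-1.$ Apply Lemma~\ref{section} to the
universal $G_m$-bundle and the kernel of Proposition~\ref{cycle}. This gives a map
\[
f:BG_m\longrightarrow\cK_{k,r}
\]
for which $f^*W$ is the bundle associated to $\rho_m,$ and whose restriction to
$BA_5$ is trivial on $\pi_1.$ By the universal property of the plus construction
the restriction extends over $BA_5^+.$ Hence $f$ extends to
$\tilde f:Y_m\longrightarrow\cK_{k,r}.$

The stable class of $\tilde f^*W$ and the restriction of $\varphi$ are two
elements of $[Y_m,BO]$ which agree on $BG_m.$ The quotient
$Y_m/BG_m=BA_5^+/BA_5$ is simply connected and acyclic, hence contractible, so the
two elements are equal. Consequently $(\tilde f\circ\beta)^*E$ has stable class
$\xi.$ Proposition~\ref{realize}, applied to $\tilde f\circ\beta,$ completes the
proof.
\end{proof}

\begin{corollary} If $\xi\in\KO(B)$ has infinite order, then
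\[
\sup\ \min_{b\in B}\frac{\lambda_{k+1}(b)}{\lambda_k(b)}=4,
\]
the supremum being over all $k$ and all families of metrics on $M$ with
$\lambda_k<\lambda_{k+1}$ and $[E_k]-k=\xi.$
\end{corollary}

\section{Fixed rank}

For a Euclidean vector bundle $V,$ let $\Sym^j_0V$ be the bundle of trace-free
symmetric $j$-tensors. Euler classes are taken with integer coefficients, twisted
by the orientation. The proof of the obstruction below combines a centre of mass
argument, in the manner of Hersch \cite{He}, with the normalization of a subspace
of $L^1$ due to Lewis \cite{Le}. Euler classes of symmetric powers are used in a
similar way in topological versions of Dvoretzky's theorem; see \cite{BIT}.

\begin{theorem}\label{fixed} Let $k\ge2,$ let $r_k=2k/(k-1),$ and let $B$ and $M$
be as in Theorem~\ref{stable}.
\begin{enumerate}
\item If $1\le r<r_k,$ every real vector bundle of rank $k$ over $B$ is isomorphic
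to $E_k$ for a family of metrics on $M$ satisfying \eqref{gap}.
\item If $r\ge r_k,$ then for any family \eqref{family} satisfying \eqref{gap} the
Euler class of $\Sym^3_0E_k$ vanishes. This excludes the sum of $k$ copies of the
tautological line bundle over $\bbR P^d$ when $d\ge\binom{k+2}3-k.$
\end{enumerate}
\end{theorem}

\begin{proof} For the first part take $\Omega=S^{k-1}$ and let $K$ be the heat
kernel $e^{-\epsilon\Delta},$ which is $O(k)$-invariant. Then
\[
\mu_k=1-e^{-\epsilon(k-1)},\qquad\mu_{k+1}=1-e^{-2\epsilon k},
\]
and $E(K)$ is the standard representation. For small $\epsilon$ we have
$K\in\cK_{k,r},$ so Lemma~\ref{section} and Proposition~\ref{realize} apply.

For the second part write $E=E_k$ and regard $\Sym^2_0E$ as the bundle of
trace-free symmetric endomorphisms. Let $y:Z_b\longrightarrow E_b$ be the map
whose components, in any orthonormal basis $u_1,\dots,u_k$ of $E_b,$ are the
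functions $u_j.$ For $H\in\Sym^2_0E_b$ let $a\in E_b$ be the minimum point of the
strictly convex and proper function
\[
a\longmapsto\int|e^H(y-a)|^3\,d\mu.
\]
It depends continuously on $(b,H).$ It lies in the convex hull of $y(Z_b),$ since
nearest point projection onto the hull, for the norm $|e^H\cdot|,$ decreases the
integral. Put $x=e^H(y-a).$ The equation for the minimum is
\begin{equation}
\int|x|\,x\,d\mu=0.
\label{centre}\end{equation}
Define
\[
F(x)=\frac{x\otimes x}{|x|}-\frac{|x|}k\Id,\qquad
S_2=\int F(x)\,d\mu,\qquad S_3=\int\frac{x\otimes x\otimes x}{|x|}\,d\mu,
\]
the integrands being zero where $x=0.$ By \eqref{centre}, $S_3$ is trace-free. So
$(S_2,S_3)$ is a continuous section of the pull-back of
$\Sym^2_0E\oplus\Sym^3_0E$ to the total space of $\Sym^2_0E.$

This section has no zeros. Indeed, at a zero we would have $\int F(x)\,d\mu=0$
and, by \eqref{centre}, $\int F(x)\otimes x\,d\mu=0.$ The constants and the
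components of $x$ span $W_b,$ so $\Pi F(x)=0.$ In polar coordinates $x=t\omega,$
\[
|F|^2=\Big(1-\frac1k\Big)t^2,\qquad
|dF|^2=\Big(1-\frac1k\Big)dt^2+2t^2|d\omega|^2\le2|dx|^2.
\]
Lemma~\ref{test} would then give $\lambda_{k+1}\le r_k\lambda_k,$ contradicting
\eqref{gap}.

Next we show that $\langle S_2,H\rangle>0$ when $|H|$ is large. Choose the $u_j$
to diagonalize $H,$ with eigenvalues $h_1\ge\dots\ge h_k,$ so that
$x_j=e^{h_j}(u_j-a_j).$ By compactness and the location of $a,$ the functions
$u_j-a_j$ are bounded by a constant independent of $b$ and $H.$ Thus
$|x|\le Ce^{h_1}$ and, since $\int(u_1-a_1)^2d\mu\ge1,$
\[
\int\frac{x_1^2}{|x|}\,d\mu\ge C^{-1}e^{h_1}.
\]
If $h_j<0$ then $x_j^2/|x|\le|x_j|\le C.$ Since $H$ is trace-free, the absolute
values of its negative eigenvalues add up to at most $kh_1.$ Therefore
\[
\langle S_2,H\rangle=\sum_jh_j\int\frac{x_j^2}{|x|}\,d\mu
\ge h_1\big(C^{-1}e^{h_1}-Ck\big),
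\]
and $h_1\to\infty$ as $|H|\to\infty.$

On the boundary of a large disc bundle in $\Sym^2_0E,$ the section $(S_2,S_3)$ is
thus linearly homotopic to $(H,0)$ through nowhere vanishing sections. Its
relative Euler class is accordingly the product of the Thom class of $\Sym^2_0E$
with the Euler class of $\Sym^3_0E.$ The relative class is zero because the
section has no zeros in the disc bundle. By the Thom isomorphism the Euler class
of $\Sym^3_0E$ is zero.

Finally, let $V$ be the sum of $k$ copies of the tautological line bundle over
$\bbR P^d.$ Then $\Sym^3_0V$ is the sum of $\binom{k+2}3-k$ copies of the same
line bundle. Its top Stiefel--Whitney class is non-zero for $d$ in the stated
range.
\end{proof}

If the bundle \eqref{family} is allowed to be non-trivial, the constant $r_k$ is
attained. The unit sphere bundle of $V,$ with its round metrics, has $E_k\cong V$
and $\lambda_{k+1}=r_k\lambda_k.$ In rank two the thresholds of the two theorems
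coincide and nothing is left undecided.

\begin{corollary} Let $V$ be a real plane bundle over $B.$ For $r<4$ it is the
eigenbundle $E_2$ of a family of metrics on $M$ satisfying \eqref{gap}. For
$r\ge4$ it is such an eigenbundle if and only if it is the bundle of functions
with sum zero on the fibres of a triple covering of $B.$
\end{corollary}

\begin{proof} By Theorem~\ref{fixed} and Corollary~\ref{covering}, only the
necessity of the last condition remains to be shown. The bundle $\Sym^3_0V$ has
rank two, so if its Euler class vanishes it has a section of unit length. The
group $O(2)$ acts transitively on the unit circle of $\Sym^3_0\bbR^2,$ and the
stabilizer of the harmonic cubic $\operatorname{Re}z^3$ is the symmetry group
$\Sigma_3$ of an equilateral triangle. The section reduces the structure group of
$V$ to this subgroup.
\end{proof}

For example, a family over $S^2$ for which $E_2$ is defined and non-trivial always
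has a member with $\lambda_3\le4\lambda_2.$

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix: From graphs to metrics}

The construction is that of Colin de Verdi\`ere \cite{CdV1,CdV2}. A complete graph
is embedded in $M$ and the complement is shrunk conformally. We give the
estimates, since we need them uniformly in a parameter and need to follow the
eigenspaces.

\begin{lemma}\label{graphs} Let $N\ge k+2$ and let $Q_b$ be a family of forms
\eqref{graph} on $\bbR^N,$ with positive continuous coefficients. Suppose that the
eigenvalues $0=\nu_0<\nu_1\le\cdots$ satisfy $\nu_{k+1}>r\nu_k$ on $B.$ Let $U_b$
be the span of the first $k+1$ eigenvectors. On any closed connected manifold $M$
of dimension $n\ge3$ there is a continuous family of metrics which satisfies
\eqref{gap} and has $E_k\cong U/\bbR(1,\dots,1).$
\end{lemma}

\begin{proof} Choose disjoint smooth closed balls $D_1,\dots,D_N$ in $M.$ Since
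$n\ge3,$ we may join each pair by an embedded tube
$T_{ij}\cong[0,1]\times\Theta,$ where $\Theta$ is a Euclidean $(n-1)$-ball of
volume one, in such a way that the tubes are mutually disjoint. We require that
$T_{ij}$ meet the balls only in its two ends, which lie in $\partial D_i$ and
$\partial D_j,$ and that it leave them transversally. Fix a metric $g_0$ on $M$
which is the product metric on each tube and gives each ball volume one. All
integrals below refer to $g_0.$ Let $D$ and $T$ be the unions of the balls and of
the tubes.

For $0<\delta<1$ choose smooth functions $\chi_i,$ $\chi_{ij}$ with values in
$[0,1],$ equal to $1$ on $D_i$ and $T_{ij}$ respectively, such that
\[
S=\bigcup_i(\operatorname{supp}\chi_i\setminus D_i)\cup
\bigcup_{i<j}(\operatorname{supp}\chi_{ij}\setminus T_{ij})
\]
has volume at most $\delta^n.$ Set
\[
w_b=\delta^2+\sum_i\chi_i+\delta\sum_{i<j}c_{ij}(b)\chi_{ij},\qquad
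g_b=w_b^{2/(n-2)}g_0.
\]
With $p=n/(n-2),$ the numbers $\lambda_j(g_b)/\delta$ are the eigenvalues of
\[
q(u)=\delta^{-1}\int w_b|du|^2\quad\text{relative to}\quad m(u)=\int w_b^p\,u^2.
\]
Constants $C$ will be independent of $b$ and $\delta.$ We have $w_b\le C$
everywhere. Almost everywhere off $S,$ the function $w_b$ equals $1+\delta^2$ on
$D,$ equals $\delta^2+\delta c_{ij}$ on $T_{ij},$ and equals $\delta^2$ elsewhere.
These values are also lower bounds on $S,$ so
\begin{equation}
\int_D|du|^2\le\delta q(u),\qquad
\sum_{i<j}c_{ij}\int_{T_{ij}}|du|^2\le q(u),\qquad
\int_M|du|^2\le\delta^{-1}q(u).
\label{energy}\end{equation}
Let $Ru\in\bbR^N$ be the vector of the mean values of $u$ on the balls. We claim
that
\begin{gather}
\big|m(u)-|Ru|^2\big|\le C\delta\big(q(u)+|Ru|^2\big),\label{mass}\\
Q_b(Ru)\le(1+C\delta^{1/2})\,q(u).\label{lower}
\end{gather}

Write $\Lambda=q(u)+|Ru|^2.$ By \eqref{energy} and the Poincar\'e and trace
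inequalities,
\[
0\le\int_Du^2-|Ru|^2\le C\delta\Lambda,\qquad\int_Tu^2\le C\Lambda,\qquad
\|u\|^2_{H^1(M)}\le C\delta^{-1}\Lambda.
\]
The inequalities of H\"older and Sobolev then give
\[
\int_Su^2\le C(\operatorname{vol}S)^{2/n}\|u\|_{H^1(M)}^2\le C\delta\Lambda.
\]
So the contributions to $m(u)$ of $S,$ of $T\setminus S$ and of the complement of
$D\cup T\cup S$ are at most $C\delta\Lambda,$ $C\delta^p\Lambda$ and
$C\delta^{2p-1}\Lambda.$ The contribution of $D\setminus S$ is
$|Ru|^2+O(\delta\Lambda).$ Since $p>1,$ this proves \eqref{mass}.

Let $u_{ij}$ and $u_{ji}$ be the mean values of $u$ on the ends of $T_{ij}$ in
$\partial D_i$ and $\partial D_j.$ The Cauchy--Schwarz inequality along the tube,
and the trace and Poincar\'e inequalities on the ball, give
\[
(u_{ij}-u_{ji})^2\le\int_{T_{ij}}|du|^2,\qquad
|u_{ij}-(Ru)_i|^2\le C\int_{D_i}|du|^2.
\]
With \eqref{energy} and the triangle inequality these yield
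$Q_b(Ru)^{1/2}\le(1+C\delta^{1/2})q(u)^{1/2},$ and hence \eqref{lower}.

Now fix a linear map $P$ from $\bbR^N$ to the Lipschitz functions on $M,$
independent of $b$ and $\delta,$ such that $Px$ equals $x_i$ on $D_i$ and is an
affine function of the axial variable on each tube. Then $RP=\Id$ and
\[
q(Px)\le Q_b(x)+C\big(\delta+\delta^{-1}\operatorname{vol}S\big)|x|^2
\le Q_b(x)+C\delta|x|^2.
\]
Testing on the $(k+1)$-dimensional space $PU_b,$ and using \eqref{mass}, gives
\[
\lambda_k(g_b)/\delta\le\nu_k(b)+C\delta
\]
for small $\delta.$ On the other hand
\[
N_b=\{u\in H^1(M);\ Ru\perp U_b\}
\]
has codimension $k+1,$ and on it $Q_b(Ru)\ge\nu_{k+1}|Ru|^2.$ By \eqref{mass} and
\eqref{lower},
\begin{equation}
q(u)\ge\big(\nu_{k+1}(b)-C\delta^{1/2}\big)m(u),\qquad u\in N_b.
\label{complement}\end{equation}
Hence $\lambda_{k+1}(g_b)/\delta\ge\nu_{k+1}(b)-C\delta^{1/2}.$ As $B$ is compact,
\eqref{gap} holds once $\delta$ is small.

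For such $\delta,$ \eqref{complement} also shows that $N_b$ meets
$\bbR\oplus(E_k)_b$ only in $0.$ So $R,$ followed by orthogonal projection onto
$U_b,$ is an isomorphism of bundles from $\bbR\oplus E_k$ to $U.$ It takes the
constant function $1$ to $(1,\dots,1),$ and therefore descends to the required
isomorphism of the quotients.
\end{proof}

\end{document}
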